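# A Tight Extremal Bound on Heavy Cacti in Weighted Planar Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *triangular cactus* is a graph with no cycles other than triangles. We prove that every planar graph with non-negative edge weights has a triangular cactus subgraph carrying at least $\frac5{12}$ of its weight. No larger constant works, even for cacti with longer cycles. This determines the exact power of the cactus approach to Maximum Weight Planar Subgraph, introduced by Călinescu, Fernandes, Karloff and Zelikovsky (2003), who placed the ratio of their algorithm between $\frac{25}{72}$ and $\frac5{12}$. Computing a heaviest triangular cactus has ratio exactly $\frac5{12}$.

The proof is an induction that keeps boundary edges free to support a triangle, resembling a step in the unweighted analysis of Chalermsook, Schmid and Uniyal. Its base case rests on a rounding theorem for fractional cacti.

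## 1 Introduction

A *cactus* is a graph in which every edge lies on at most one cycle. We call it *triangular* if all its cycles are triangles; bridges are allowed. Triangular cacti are planar and can be denser than trees, and by Lovász's work on matroid parity [10] a largest one can be found in polynomial time. Any lower bound on the cacti inside planar graphs is therefore also an approximation guarantee for finding planar subgraphs.

Without weights, the extremal bounds are known exactly. Călinescu, Fernandes, Finkler and Karloff [2] showed that a planar graph has a triangular cactus with $\frac49$ of its edges. Chalermsook, Schmid and Uniyal [7] showed that a plane graph has one with $\frac16$ of its triangular faces. Both constants are optimal.

The weighted question has remained open: *what fraction of the weight of a planar graph can always be kept by a triangular cactus?* A heaviest spanning forest keeps $\frac13$. Călinescu, Fernandes, Karloff and Zelikovsky [3] were the first to do better. Their algorithm for Maximum Weight Planar Subgraph (MWPS) adapts the Steiner tree algorithm of Berman and Ramaiyer [1], outputs a triangular cactus, and has ratio between $\frac13+\frac1{72}$ and $\frac5{12}$. An algorithm of this type secures half of the best gain over a spanning tree, so their guarantee corresponds to an extremal estimate of $\frac13+\frac1{36}$.

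### 1.1 Our Results

We show that the answer is $\frac5{12}$. All input graphs are simple and all weights are non-negative.

**Theorem 1.1.** *Every planar graph $G$ has a probability distribution on triangular cactus subgraphs under which each edge appears with probability $\frac5{12}$. Hence, for all edge weights $w$, some triangular cactus $C\subseteq G$ has $w(C)\ge\frac5{12}w(G)$. The constant is optimal, even among all cacti.*

Iwata and Kobayashi [9] solved weighted linear matroid parity in polynomial time. That is, given weighted pairs of vectors over a fixed finite field, one can find a heaviest set of pairs whose union is linearly independent. This computes a heaviest triangular cactus: represent a triangle by the incidence vectors over $GF(2)$ of two of its edges, and a bridge by its own vector and a private dummy vector. Applying Theorem 1.1 to an optimal planar subgraph gives the following.

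**Corollary 1.2.** *Returning a heaviest triangular cactus is a polynomial-time algorithm for MWPS with approximation ratio exactly $\frac5{12}$.*

Thus weights lower the constant from $\frac49$ to $\frac5{12}$. This loss requires separating triangles.

**Theorem 1.3.** *If every triangle of a plane graph $G$ bounds a face, then for all edge weights $w$ some triangular cactus $C\subseteq G$ has $w(C)\ge\frac49w(G)$.*

**Related work.** Ratios above $\frac{25}{72}$ have been reported for special cases of MWPS. They include $\frac38$ for metric weights [3], $\frac5{12}$ when all weights are within a factor two of each other [14], and $\frac25$ or $\frac49$ when the optimum is a Hamiltonian graph of certain types [11]. For weighted outerplanar subgraphs, [3] and [9] together give $\frac23$, as noted in [4]. Without weights, Călinescu and Uniyal [5] passed $\frac49$ by applying local optimization to a maximum cactus.

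### 1.2 Overview of Techniques

The analysis in [7] counts the triangular faces that have at least two vertices in a set $S$. A face with exactly two is a *cross triangle*, *supported* by its edge in $S$. The authors strengthen their induction by a term for the boundary edges that are still free to support a cross triangle. They then cut the graph along a *skeleton* into *super-faces*, which are analyzed one at a time.

Our proof resembles a probabilistic version of this plan, and we borrow its terminology. Our skeleton is what remains after emptying all separating triangles. A super-face cannot be handled alone: if it contains a single vertex, and its three corners are already connected, then that vertex gets only one edge, while we need $3\cdot\frac5{12}=\frac54$ on average. The missing $\frac14$ has to come from a cross triangle supported by a bridge on the boundary. Our induction hypothesis says that this is the worst case. *One boundary edge that is free with probability $\frac14$ is enough, whatever the super-face contains.*

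The skeleton must then cover its own edges and also offer a free edge to every super-face with probability $\frac14$. Where [7] uses swap arguments, we use a rounding theorem, whose hypothesis is again a count of the faces with at least two vertices in a set.

**Organization of the paper.** Section 2 states the steps of the proof. Section 3 contains the induction, Section 4 the rounding theorem, and Section 5 the analysis of skeletons. Section 6 proves tightness and Theorem 1.3, and Section 7 lists open problems.

## 2 Overview of the Proof

A *triangulation* is a simple plane graph all of whose faces are triangles. Its vertices and edges are *inner* if they are not part of the outer triangle. We write $z^+=\max\{z,0\}$. We use three theorems of Edmonds (see [12]).

- **(E1)** The convex hull of the forests of a loopless multigraph consists of the $y\ge0$ with $y(E[S])\le|S|-1$ for all non-empty vertex sets $S$.
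- **(E2)** The convex hull of its matchings consists of the $z\ge0$ with total at most $1$ at each vertex and $z(E[S])\le(|S|-1)/2$ for all $S$ of odd size.
- **(E3)** A vector in the independence polytopes of two matroids is a convex combination of common independent sets.

### Step 1: Reduction to Skeletons

Consider a triangulation whose outer vertices are named $a,b,c$ in any order. A triangular cactus in it is *anchored at $ab$* if it contains $ab$ and $ac$, and $ac$ is one of its bridges.

**Theorem 2.1.** *Every triangulation has a random triangular cactus $C$ anchored at $ab$ such that each inner edge is in $C$ with probability $\frac5{12}$, and $ab$ lies in a triangle of $C$ with probability at most $\frac14$.*

This gives the distribution in Theorem 1.1. Draw $G$ inside a triangle on three new vertices, extend the drawing to a triangulation, and intersect $C$ with $G$.

A *skeleton* is a triangulation with at least four vertices in which every triangle bounds a face. Given an anchored cactus $C$, a *reservation* assigns some bridges of $C$, never $ac$, to incident inner faces. Each bridge is reserved for at most one face, and each face receives at most one bridge. Section 3 derives Theorem 2.1 from the following base case.

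**Theorem 2.2.** *Every skeleton has a random triangular cactus $C$ anchored at $ab$, together with a reservation, such that:*

1. *each inner edge is in $C$ with probability $\frac5{12}$;*
2. *each inner face receives a bridge with probability $\frac14$;*
3. *the probability that $ab$ is reserved or lies in a triangle of $C$ is $\frac14$.*

### Step 2: Rounding Fractional Cacti

Fix a finite set $V$ and a family of *pieces*, which are subsets of $V$ of size two or three, with repetitions allowed. Let $\chi_v\in\mathbb R^V$ be the unit vector of $v$. For a piece $h$, let $L_h$ be the span of the vectors $\chi_u-\chi_v$ with $u,v\in h$.

A set of pieces is *independent* if the sum of their spaces is direct. A cycle in the vertex–piece incidence graph would give a linear dependency. So the pieces of an independent set, viewed as edges and triangles, are the blocks of a triangular cactus.

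A *fractional cactus* is a vector $x\ge0$ on the pieces with
$$\sum_h x_h\,(|h\cap S|-1)^+\le|S|-1\qquad\text{for all }\emptyset\ne S\subseteq V.\tag{1}$$
A *fractional forest* is a fractional cactus that vanishes on the pieces of size three.

**Theorem 2.3.** *Let $x$ be a fractional cactus and $y$ a fractional forest. There is a random independent set that contains each piece $h$ with probability $\frac23x_h+\frac13y_h$.*

### Step 3: Classifying the Faces and Edges of a Skeleton

Away from the outer triangle, we make each face a triangle of $C$ with probability $\frac18$, and each edge a bridge with probability $\frac16$. Each bridge is shared evenly between its two faces. An edge is then covered with probability $\frac28+\frac16=\frac5{12}$, and a face receives a bridge with probability $\frac3{12}$.

Next to the outer triangle these numbers must be adjusted, and bridges must be shared unevenly. Theorem 2.3 supplies all the triangles we need in an event of probability $\frac34$. In the remaining event we sample a forest, whose bridges can be reserved unevenly by (E3).

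## 3 Reduction to Skeletons (Proof of Theorem 2.1)

**Lemma 3.1 (Gluing).** *Let $G'$ be a triangulation with outer triangle $a'b'c'$, and let $C'\subseteq G'$ be a triangular cactus anchored at $a'b'$. Let $D$ be the set of inner edges of $G'$ in $C'$. Let $C_0$ be a triangular cactus that contains no inner vertex of $G'$.*

1. *If $a'b'$ is a bridge of $C'$, then $C_0\cup D$ is a triangular cactus, and all bridges of $C_0$ remain bridges.*
2. *If $a'b'$ is a bridge of $C_0$, then $C_0\cup D$ is a triangular cactus, and all other bridges of $C_0$ remain bridges.*

**Proof.** It suffices to examine a cycle $Z$ with edges in both $C_0$ and $D$. It passes through at least two of $a',b',c'$. Cut it at these vertices into paths, each of which lies in $C_0$ or in $D$.

A path in $D$ cannot end at $c'$, since $a'c'$ would then lie on a cycle of $C'$. So it joins $a'$ to $b'$, and forms a cycle of $C'$ with $a'b'$. In case 1 this is impossible, so $Z$ does not exist. In case 2, the path consists of the other two edges of the unique triangle of $C'$ on $a'b'$. The rest of $Z$ is an $a'$–$b'$ path in $C_0$, which must be the bridge $a'b'$. Thus $Z$ is a triangle whose only edge in $C_0$ is $a'b'$. ∎

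We prove Theorem 2.1 by induction on the number of vertices. If the triangulation $G$ has no inner vertex, take $C=\{ab,ac\}$.

Otherwise, as long as some triangle other than $abc$ has vertices inside it, delete those vertices. Each step leaves a triangulation with an inner vertex, so we end with a skeleton $P$. For an inner face $f$ of $P$, let the *super-face* $G_f$ be the part of $G$ on or inside $f$. It is a triangulation with fewer vertices than $G$.

For each edge $e$ of $f$, induction gives a distribution $\mu_{e,f}$ on cacti of $G_f$ anchored at $e$. Under it, $e$ is a bridge with probability at least $\frac34$. Let $\mu^-_{e,f}$ be the distribution conditioned on this event. Then $\mu^+_{e,f}=4\mu_{e,f}-3\mu^-_{e,f}$ is also a probability distribution.

Sample a cactus $C_P$ and a reservation from Theorem 2.2. Let $\rho_{e,f}$ be the probability that $e$ is reserved for $f$, so that $\sum_e\rho_{e,f}=\frac14$. For each inner face $f$, choose a cactus $C_f$ as follows.

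- If $f$ receives the bridge $e$, sample $C_f$ from $\mu^+_{e,f}$.
- If $f$ receives no bridge, pick an edge $e$ of $f$ with probability $4\rho_{e,f}$, and sample $C_f$ from $\mu^-_{e,f}$.

The law of $C_f$ is
$$\sum_e\rho_{e,f}\,\bigl(\mu^+_{e,f}+3\mu^-_{e,f}\bigr)=\sum_e4\rho_{e,f}\,\mu_{e,f}.$$
So each inner edge of $G_f$ is in $C_f$ with probability $\frac5{12}$.

Add the inner edges of the cacti $C_f$ to $C_P$, one face at a time. Lemma 3.1 applies at every step, because gluing a face can destroy only the bridge reserved for that face. The result $C$ is a triangular cactus in which $ac$ is still a bridge.

Every inner edge of $G$ is an inner edge of $P$ or of exactly one $G_f$, so it is in $C$ with probability $\frac5{12}$. Finally, $ab$ lies in a triangle of $C$ only if it did so in $C_P$ or was reserved. This has probability $\frac14$. ∎

## 4 Rounding Fractional Cacti (Proof of Theorem 2.3)

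Let $n=|V|$. A *flag* is a sequence $\pi_0,\dots,\pi_{n-1}$ of partitions of $V$, where $\pi_0$ consists of singletons and $\pi_j$ arises from $\pi_{j-1}$ by merging two parts. We call $j$ a *level* of a piece $h$ if both merged parts meet $h$. Each piece has exactly $|h|-1$ levels.

A vector $x\ge0$ is *layered* if, for some flag and every $j$, the pieces having level $j$ have total $x$-value at most $1$.

### 4.1 Decomposition into Layered Vectors

The next lemma is essentially the structure of extreme fractional matroid matchings found by Vande Vate [13]; see also Gijswijt and Pap [8]. We give a direct proof by uncrossing partitions, a technique used for the same constraints in [6].

**Lemma 4.1.** *Every fractional cactus is a convex combination of layered vectors.*

**Proof.** We use induction on $n$. Taking $S=h$ in (1) gives $x_h\le1$, so the fractional cacti form a polytope. We may assume that $x$ is a vertex of it. Discard the pieces with $x_h=0$, and let $m$ be the number of remaining pieces. The case $m=0$ is trivial.

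*Case 1: $x_h=1$ for some $h$.* By (1) for $S=h$, every other piece meets $h$ in at most one vertex. Contract $h$ to a point. The rest of $x$ is a fractional cactus on the contracted set, by (1) for the sets that contain $h$ or avoid $h$. Decompose it by induction.

Now precede each flag by $|h|-1$ merges that assemble $h$. These are levels of $h$ and of no other piece. So we can give $h$ the value $1$ in each layered vector.

*Case 2: $x_h<1$ for all $h$.* For a partition $\pi$, put
$$r(\pi)=n-|\pi|,\qquad\lambda_h(\pi)=\sum_{S\in\pi}(|h\cap S|-1)^+.$$
Then (1) is equivalent to $x\cdot\lambda(\pi)\le r(\pi)$ for all $\pi$. Call $\pi$ *tight* if equality holds.

Order the partitions from fine to coarse. The function $r$ is the graphic matroid rank, so it is submodular on this lattice. Each $\lambda_h$ is supermodular. Indeed, $\lambda_h(\pi)$ is the rank of $\pi$ restricted to $h$, and rank is modular on the partitions of a set of size at most three. Moreover, restriction commutes with meets, and the restriction of a join is at least the join of the restrictions.

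Since $x>0$, it follows that for tight $\pi,\pi'$ both the meet and the join are tight, and
$$\lambda(\pi)+\lambda(\pi')=\lambda(\pi\wedge\pi')+\lambda(\pi\vee\pi').\tag{2}$$

Let $\pi_0<\dots<\pi_q$ be a maximal chain of tight partitions. Then $\pi_0$ consists of singletons, and $\pi_q$ is the join of all tight partitions. For tight $\pi$, equation (2) gives
$$\lambda(\pi)=\sum_{i=1}^q\bigl[\lambda(\pi\wedge\pi_i)-\lambda(\pi\wedge\pi_{i-1})\bigr]=\sum_{i=1}^q\bigl[\lambda((\pi\wedge\pi_i)\vee\pi_{i-1})-\lambda(\pi_{i-1})\bigr].$$
By maximality, $(\pi\wedge\pi_i)\vee\pi_{i-1}$ equals $\pi_{i-1}$ or $\pi_i$. Hence $\lambda(\pi_1),\dots,\lambda(\pi_q)$ span all tight constraints. As $x$ is a vertex, $q\ge m$.

Consider the non-negative integers $d_{i,h}=\lambda_h(\pi_i)-\lambda_h(\pi_{i-1})$. Tightness gives $\sum_hx_hd_{i,h}=r(\pi_i)-r(\pi_{i-1})$. Since every $x_h<1$,
$$\sum_hd_{i,h}\ge r(\pi_i)-r(\pi_{i-1})+1\ge2.$$
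On the other hand, $\sum_id_{i,h}\le|h|-1\le2$ for every $h$. Since $q\ge m$, all these inequalities are equalities.

So each step of the chain is a single merge whose pieces have total $x$-value $1$, and all levels of all pieces occur within the chain. Any extension of the chain to a flag shows that $x$ is layered. ∎

### 4.2 Filling the Unused Levels

Subsets of independent sets are independent. By separation, it therefore suffices to show the following: for all weights $w\ge0$ on the pieces, some independent set has weight at least $\frac23w\cdot x+\frac13w\cdot y$. By Lemma 4.1 and (E1), we may assume that $x$ is layered and that $y$ is the indicator vector of a forest $F$.

Fix a flag for $x$. Let $A_j$ be the span of the vectors $\chi_u-\chi_v$ with $u,v$ in the same part of $\pi_j$, so $\dim A_j=j$. The *level* of a non-zero vector of $A_{n-1}$ is the least $j$ such that $A_j$ contains it. Vectors of distinct levels are linearly independent, and a subspace of dimension $d$ contains vectors of exactly $d$ levels. The levels occurring in $L_h$ are the levels of $h$.

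Form a multigraph on the levels. A piece of size three joins its two levels, and a piece of size two joins its level to a private new vertex. The vector $x$ has total at most $1$ at each vertex. Since $|S|/3\le(|S|-1)/2$ for $|S|\ge3$, the vector $\frac23x$ satisfies (E2).

We obtain a random matching $M$ with $\Pr[h\in M]=\frac23x_h$. Its pieces have disjoint sets of levels, so $M$ is independent. Each level is unused by $M$ with probability at least $\frac13$.

Scan $F$ in order of non-increasing weight, and add each edge whose space is not yet spanned. This preserves independence. Write $L_X$ for the span of the spaces of a set $X$ of pieces. The number of edges added from a prefix $F'$ of the order is
$$\dim(L_M+L_{F'})-\dim L_M.$$
This is at least the number of levels of $L_{F'}$ unused by $M$, whose expectation is at least $|F'|/3$.

On $F$, the vector $w$ is a non-negative combination of indicators of prefixes. So the added edges have expected weight at least $\frac13w(F)$, while $M$ has expected weight $\frac23w\cdot x$. ∎

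## 5 Classification Scheme for Skeletons (Proof of Theorem 2.2)

Throughout this section, **probabilities are measured in units of $\frac1{72}$**. Thus $\frac5{12}$ is $30$ and $\frac14$ is $18$. Let $P$ be a skeleton with $k$ inner vertices. It has $3k$ inner edges and $2k+1$ inner faces.

If $k=1$, let $z$ be the inner vertex, and extend $\{ab,ac\}$ according to the following table. All three requirements can be read off directly.

| Edges added | $az,bz$ | $az$ | $bz$ | $az$ | $bz$ | $cz$ | $cz$ |
|---|---|---|---|---|---|---|---|
| Reserved for | none | $abz$ | $abz$ | $caz$ | $bcz$ | $caz$ | $bcz$ |
| Probability | 18 | 9 | 9 | 3 | 3 | 15 | 15 |

From now on $k>1$. Then **no inner vertex is adjacent to all of $a,b,c$**, since the three resulting triangles would be faces.

### 5.1 Classification Rules

The *side faces* are the inner faces $f_1=abz_1$, $f_2=bcz_2$ and $f_3=caz_3$. The vertices $z_1,z_2,z_3$ are distinct. The other $2k-2$ inner faces are *ordinary*, and each of them has at most one outer vertex. Inner edges have three types:

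- the two *near spokes* $az_1$ and $bz_1$;
- the four *far spokes*, which form the path $b\,z_2\,c\,z_3\,a$;
- the *plain* edges, which are all the others.

Each spoke $e$ lies on one side face and on one ordinary face $g(e)$. An ordinary face contains at most two spokes.

We now set target probabilities: $t_f$ for $f$ being a triangle of the cactus, $p_e$ for $e$ being a bridge, and $s_{e,f}$ for $e$ being reserved for $f$. For an ordinary face $f$ with $j_f$ far spokes, and an edge $e$ of $f$, put
$$t_f=9+2j_f,\qquad s_{e,f}=\begin{cases}12-2j_f&\text{if $e$ is a far spoke,}\\6-2j_f&\text{otherwise.}\end{cases}$$
For a side face $f$ and a spoke $e$ of $f$, put $s_{e,f}=5$ if $e$ is near and $s_{e,f}=9$ if $e$ is far. For an inner edge $e$ with faces $f,f'$, define $p_e$ and $x_e$ as follows.

| Type of $e$ | Possible values of $s_{e,f},s_{e,f'}$ | $p_e$ | $x_e$ |
|---|---|---|---|
| plain | both in $\{2,4,6\}$ | $s_{e,f}+s_{e,f'}$ | 0 |
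| near spoke | $5$, and $4$ or $6$ | $s_{e,f}+s_{e,f'}+5$ | 10 |
| far spoke | $9$, and $8$ or $10$ | $s_{e,f}+s_{e,f'}$ | 5 |

Finally, put $x_f=2t_f$ for ordinary faces and $y_e=2p_e-x_e>0$ for inner edges. The next statements follow by substitution, using $\sum_fj_f=4$.

**Observation 5.1.**

- (a) $\sum_es_{e,f}=18$ for every inner face $f\ne f_1$, and $\sum_es_{e,f_1}=10$.
- (b) The sum of $p_e$ and the values $t_f$ of the ordinary faces on $e$ is $25$ for a near spoke, and $30$ for every other inner edge.
- (c) $s_{e,f}\le\frac34p_e-\frac18x_e$. For plain edges this says $s_{e,f}\le3s_{e,f'}$. The right side exceeds $9$ for near spokes and $12$ for far spokes.
- (d) $y=24\cdot\mathbf 1+\delta_0+\sum_{e\text{ far}}\delta_e$. Here $\delta_0$ is $-2$ on each near spoke, and $\delta_e$ is $+9$ on $e$ and $-4$ on the other two edges of $g(e)$. These vectors vanish elsewhere.
- (e) $2\sum_fx_f+\sum_ex_e=\sum_ey_e=72k$.

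### 5.2 Valid Inequalities

In a plane graph, let $m(S)$ be the number of edges inside a vertex set $S$. Let $\tau(S)$ be the number of triangular faces with all three vertices in $S$.

**Lemma 5.2.** *Let $G$ be a plane graph in which every triangle bounds a face. If $G[S]$ is connected and $|S|\ge2$, then $2m(S)-\tau(S)\le4|S|-6$.*

**Proof.** This is clear for $|S|=2$. Otherwise $G[S]$ has $m(S)-|S|+2$ faces, all of length at least three. A triangle bounds two of them only if $|S|=3$, so at most $\tau(S)+1$ of them have length three. Hence $2m(S)\ge4(m(S)-|S|+2)-\tau(S)-1$, which implies the claim. ∎

Identify $a,b,c$ to a single vertex $o$, and let $V$ consist of $o$ and the inner vertices. The inner edges become pieces of size two, and the ordinary faces become pieces of size three. We set $y=0$ on the latter.

**Lemma 5.3.** *On $V$, the vector $x/72$ is a fractional cactus and $y/72$ is a fractional forest.*

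**Proof.** Pieces are cliques of the contracted graph. So it suffices to check (1) for sets $S$ with $|S|\ge2$ that induce a connected subgraph.

*Case 1: $o\notin S$.* All edges inside $S$ are plain, so they have $x_e=0$ and $y_e\le24$. The inequality for $y$ follows from $m(S)\le3(|S|-1)$.

Summing over all faces of $P$, we have $\sum_f(|f\cap S|-1)^+=2m(S)-\tau(S)$. Also $x_f=18+4j_f$, and a face with $j_f>0$ has at most two vertices in $S$. By Lemma 5.2,
$$\sum_hx_h(|h\cap S|-1)^+\le18(4|S|-6)+16\le72(|S|-1).$$

*Case 2: $o\in S$.* By Observation 5.1(e), inequality (1) for $v/72$, where $v\in\{x,y\}$, is equivalent to
$$\sum_hv_h\min\{|h\cap U|,\,|h|-1\}\ge72|U|\tag{3}$$
with $U=V\setminus S$.

Let $P'$ be the subgraph of $P$ induced by $a,b,c$ and $S\setminus\{o\}$. It is connected. The vertices that a piece has outside $S$ all lie in one face of $P'$. So it suffices to prove (3) when $U$ is the non-empty set of vertices inside a single face $\Omega$ of $P'$.

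Let $\ell$ be the length of the boundary walk of $\Omega$. Since $S$ contains an inner vertex and $P$ is a skeleton, $\ell\ge4$. By Euler's formula, $\Omega$ contains $3|U|+\ell-3$ edges and $2|U|+\ell-2$ faces of $P$. As $P'$ is induced, these are exactly the edges and faces that meet $U$, and exactly $\ell$ of the faces have a single vertex in $U$.

*The vector $x$.* These counts give
$$\sum_{f\subseteq\Omega}18\min\{|f\cap U|,2\}=18\,(4|U|+\ell-4)\ge72|U|.$$
We show that the left side of (3) is at least this sum. The term of an ordinary face is paid by the summand $18$ of $x_f=18+4j_f$. A side face $f_i$ has a term only if $z_i\in U$, and that term is $18$. For $i=1$, the two near spokes pay $20$. For $i\in\{2,3\}$, each of the two far spokes $e$ at $z_i$ pays $x_e=5$, plus the $4$ that $e$ adds to $x_{g(e)}$. Together they pay $18$.

*The vector $y$.* We sum Observation 5.1(d) over the edges inside $\Omega$. The vector $\delta_0$ contributes at least $-4$. Each $\delta_e$ contributes at least $-8$, and its contribution is negative only if $e$ is on the boundary of $\Omega$. If $j$ far spokes are on that boundary, then the left side of (3) is at least
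$$72|U|+24(\ell-3)-4-8j.$$
This suffices when $\ell\ge5$, because $j\le4$. It also suffices when $\ell=4$ and $j\le2$.

If $\ell=4$ and $j\ge3$, the boundary is a 4-cycle containing three consecutive edges of the path $b\,z_2\,c\,z_3\,a$. Its fourth edge is $bz_3$ or $az_2$. Then $z_3$ or $z_2$ is adjacent to all of $a,b,c$, which is impossible. ∎

### 5.3 Sampling the Cactus

The identification of $a,b,c$ induces a linear map with kernel $L_{ab}+L_{ac}$. So an independent set of pieces on $V$, together with $ab$ and $ac$, is independent on the vertex set of $P$. It defines an anchored cactus whose triangles are the chosen faces, and whose bridges are $ab$, $ac$ and the chosen edges.

We sample such a set by one of two experiments.

**First experiment (three quarters of the time).** Apply Theorem 2.3 to $x/72$ and $y/72$. This contributes $x_f/2=t_f$ to the probability of choosing a face $f$. To the probability of choosing an edge $e$ it contributes
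$$p'_e=\tfrac12x_e+\tfrac14y_e.$$

Each face has at most two chosen edges on its boundary. So the duals of the chosen edges form disjoint paths and cycles. Direct each of them consistently, in one of its two directions chosen uniformly. Reserve each chosen edge for the face at the head of its dual. No face receives two edges, and the contribution to the probability that $e$ is reserved for a given incident face is $p'_e/2$.

**Second experiment (one quarter of the time).** Let $q_{e,f}=(s_{e,f}-p'_e/2)^+$ be the amount still missing. We claim that
$$q_{e,f}+q_{e,f'}\le p_e-p'_e=\tfrac14y_e.\tag{4}$$
If both terms are positive, this follows from $s_{e,f}+s_{e,f'}\le p_e$. If only one is, it is Observation 5.1(c), because $p_e-p'_e/2=\frac34p_e-\frac18x_e$. If neither is, it follows from $y_e>0$.

Replace each inner edge $e$ by three parallel copies, labelled $f$, $f'$ and "unreserved". Give them the values $4q_{e,f}$, $4q_{e,f'}$ and $y_e-4q_{e,f}-4q_{e,f'}$, which are non-negative by (4).

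After division by $72$, this vector lies in the forest polytope on $V$, by Lemma 5.3 and (E1). It also lies in the polytope of the partition matroid that allows at most one copy with each face label, since $\sum_e4q_{e,f}\le4\sum_es_{e,f}\le72$. By (E3), we can sample a forest with these marginals in which no face label repeats. We reserve its edges according to their labels.

**Combining the experiments.** Overall, an ordinary face $f$ is a triangle of the cactus with probability $t_f$. An inner edge $e$ is a bridge with probability $p'_e+y_e/4=p_e$. It is reserved for an incident face $f$ with probability $p'_e/2+q_{e,f}\ge s_{e,f}$. Cancel reservations at random so that this last probability is exactly $s_{e,f}$.

By Observation 5.1(a) and (b), requirements 1 and 2 of Theorem 2.2 now hold except at $f_1$. Each near spoke is covered with probability $25$, and $f_1$ receives a bridge with probability $10$. Each near spoke is also an unreserved bridge with probability $5$. The two near spokes are never both present, because $ab$ is a bridge.

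We finish by using $ab$ in two ways.

- If a near spoke is an unreserved bridge, add the other near spoke. Its ends are joined by a path of two unreserved bridges, so the only new cycle is $abz_1$, and all reservations remain valid. This happens with probability $10$, and raises the coverage of each near spoke to $30$.
- With probability at least $72-10-10$, no spoke was added and $f_1$ has received no bridge. On a part of this event of probability $8$, reserve $ab$ for $f_1$. Now $f_1$ receives a bridge with probability $18$.

The edge $ab$ is in a triangle or reserved with probability $10+8=18$. This proves Theorem 2.2. ∎

## 6 On the Strength of Our Result

### 6.1 Our Bound is Tight

The upper bound $\frac5{12}$ goes back to [3], and we claim no novelty for it. We include a proof that covers cacti with cycles of any length.

Take a triangulation on $n\ge4$ *old* vertices and give its edges weight $2$. In each of its $2n-4$ faces, insert a new vertex joined to the three corners by edges of weight $1$. The resulting planar graph has $3n-4$ vertices and weight $12n-24$.

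Let $C$ be a cactus subgraph with $\gamma$ cycles, of which $\gamma_0$ use only old vertices. Then $C$ has at most $3n-5+\gamma$ edges, and at most $n-1+\gamma_0$ of them have weight $2$. So $w(C)\le4n-6+\gamma+\gamma_0$.

The new vertices are pairwise non-adjacent, so every cycle has at least two old vertices. The $\gamma_0$ special cycles have at least three. The incidence graph between old vertices and cycles of $C$ is a forest, and therefore $2\gamma+\gamma_0\le n+\gamma-1$.

Hence $w(C)\le5n-7$, and $(5n-7)/(12n-24)$ tends to $\frac5{12}$. This completes the proof of Theorem 1.1. ∎

### 6.2 Comparison to the Unweighted Bound (Proof of Theorem 1.3)

Let the pieces be the edges and the triangular faces of $G$. Put $x_f=\frac14$ for each triangular face. Let $x_e$ be $\frac14$ times the number of sides of $e$ that do not lie on a triangular face.

If $G[S]$ is connected and $|S|\ge2$, the left side of (1) equals $\frac14(2m(S)-\tau(S))$. So $x$ is a fractional cactus by Lemma 5.2. The vector $y$ with $y_e=\frac13$ on all edges is a fractional forest by Euler's formula.

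The pieces containing a given edge have total $x$-value $\frac12$, and an independent set contains at most one of them. Theorem 2.3 therefore covers every edge with probability $\frac23\cdot\frac12+\frac13\cdot\frac13=\frac49$. ∎

## 7 Conclusions and Open Problems

A cactus can always keep $\frac5{12}$ of the weight of a planar graph, and in general no more. Any better guarantee for MWPS must therefore use blocks other than edges and cycles.

Corollary 1.2 relies on exact weighted matroid parity. We have not determined the ratio of the simpler algorithm of [3]. We also do not know the best constant in Theorem 1.3. Finally, it would be interesting to know whether the bound $\frac16$ of [7] still holds when the triangular faces carry weights.
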